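# COVARIANCE-FREE ESTIMATION OF EIGENVALUES AND EIGENVECTORS OF GAUSSIAN SYMMETRIC MATRICES

Claude

*Autonomous unpublished manuscript*

This article determines, for an arbitrary closed set of Gaussian means, which covariances give the same maximum likelihood estimator (MLE). Two covariances do so if and only if the set is a product along the eigenspaces of one relative to the other. For symmetric matrices, Schwartzman, Mascarenhas and Taylor showed that maximum likelihood reduces to least squares over a whole class of manifolds precisely when the covariance is orthogonally invariant. We show that orthogonal invariance is necessary for each closed conjugation-invariant set separately, with any number of samples and apart from explicit linear exceptions, and we find the sets for which it is sufficient. Without it, least squares differs from the MLE with probability one on each of the curved sets those authors considered. Finally, when the eigenvalues are known, we classify the covariances for which the likelihood has no spurious local maxima.

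**1. Introduction.** Suppose that we observe independent copies of

$$(1)\qquad Y=M+Z,$$

from one or several populations. The three terms belong to the space $\mathcal S_p$ of $p\times p$ symmetric matrices, $p\ge2$, and $Z$ is centered Gaussian with positive definite covariance $\Sigma$. A hypothesis about eigenvalues or eigenvectors confines the means to a set $\mathcal M$, and the MLE is a projection onto $\mathcal M$ in the Mahalanobis distance. We ask when this projection can be computed without knowing $\Sigma$.

The main theorems of Schwartzman, Mascarenhas and Taylor [17] (Theorems 3.1 and 3.2 there) give an answer for one and two samples. They concern submanifolds that are orthogonal or parallel to the multiples of the identity matrix. The critical points of the likelihood are critical points of the Frobenius distance on *all* such submanifolds if and only if $\Sigma$ is orthogonally invariant. The converse is proved by projecting onto affine subspaces, so it says nothing about any particular hypothesis on eigenvalues. Other sets, such as the positive semidefinite cone, are not covered. We obtain the following results.

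- For every closed set and every pair of covariances, Theorem 3.1 gives a necessary and sufficient condition for the MLEs to agree. Theorem 3.2 lists all the covariances for which the MLE is the least squares estimator.
- A single nonlinear conjugation-invariant set forces orthogonal invariance (Theorem 4.1). For the curved sets of [17], agreement with positive probability already forces it (Theorem 4.2 and Corollary 4.1).
- With known eigenvalues, either the MLE is given by one eigendecomposition, or the likelihood has a local maximum that is not global with positive probability. Theorem 5.1 determines which covariances are of each kind.

For linear $\mathcal M$, the equality of ordinary and generalized least squares is a classical subject (Zyskind [19], Kruskal [10]; see Markiewicz, Puntanen and Styan [14] for its history). Kruskal's condition is that $\Sigma$ preserve $\mathcal M$. Recent versions treat ridge estimators, which are still linear (Mukasa [15]). Theorem 3.1 extends Kruskal's theorem to all closed sets. We know of no earlier such extension, even to convex sets.

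The orthogonally invariant model is due to Mallows [13]. After [17], tests under general covariances were developed by Schwartzman, Dougherty and Taylor [16], and the spectral distributions under invariant noise were studied by Gasbarra, Pajevic and Basser [6]. Lai, Lim and Ye [12] count the critical points of the Frobenius distance on the matrices with given eigenvalues. Kozhasov et al. [9] study how such counts depend on the inner product in rank-one approximation.

Our main tool is the convex potential of a metric projection (Asplund [1]), whose distributional second derivatives were used in statistics by Hansen and Sokol [7]. Section 5 uses the two-piece property of Banchoff [2] and Kuiper's method of top-sets (see Cecil and Ryan [4]).

Section 2 describes the models and parameter sets. Section 3 treats general closed sets, Section 4 invariant sets, and Section 5 local maxima.

## 2. Models and parameter sets: overview.

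2.1. *The general model.* Let $\mathcal V$ be a Euclidean space and $\mathcal M\subset\mathcal V$ a nonempty closed set. A covariance is a positive definite operator $\Sigma$ on $\mathcal V$. Write $\langle x,y\rangle_\Sigma=\langle x,\Sigma^{-1}y\rangle$, and let $P_\Sigma(y)$ be the set of minimizers of $\|y-m\|_\Sigma$ over $m\in\mathcal M$. These are the MLEs from the observation $y$. Least squares corresponds to $P=P_{\rm Id}$.

Two covariances $\Sigma$ and $\Sigma_0$ are *equivalent on* $\mathcal M$ if $P_\Sigma(y)=P_{\Sigma_0}(y)$ for Lebesgue almost every $y$. Since the observation has a positive density, this means agreement with probability one, whatever the true parameter. The symbol $\oplus$ denotes Minkowski addition and a prime denotes transposition.

2.2. *The $N$-sample problem.* Take independent samples of sizes $n_1,\dots,n_N$ from (1), with a common covariance $\Sigma$, regarded as an operator on $\mathcal S_p$. The tuple of sample means follows the general model with

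$$\mathcal V=\mathcal S_p^N,\qquad \langle x,y\rangle=\sum_a n_a\operatorname{tr}(x_ay_a),$$

and with $\Sigma$ acting on each coordinate. A set $\mathcal M$ is *invariant* if it is preserved by $(x_a)\mapsto(Ux_aU')$ for every $U$ in the orthogonal group $\mathcal O_p$.

Let $\mathcal I_p$ be the line of scalar matrices, $\mathcal S_p^0$ the space of traceless matrices and $X^0$ the traceless part of $X$. The rotation group $\mathcal{SO}_p$ acts irreducibly on $\mathcal S_p^0$, and for $p\ge3$ it also acts irreducibly on the complexification. Its only invariant subspaces in $\mathcal S_p$ are $0$, $\mathcal I_p$, $\mathcal S_p^0$ and $\mathcal S_p$.

The covariance is *orthogonally invariant* if $UZU'$ has the law of $Z$ for all $U\in\mathcal O_p$. Equivalently, $\Sigma$ acts as a scalar $\sigma^2$ on $\mathcal S_p^0$. Its eigenvalue on $\mathcal I_p$ is then written $\sigma^2/(1-p\tau)$, so that $\tau=0$ is the spherical case.

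We refer to the following invariant sets from [17] as the *curved sets*.

(S1) The set $\mathcal M_{D_0}=\{UD_0U':U\in\mathcal O_p\}$, where $D_0$ is diagonal and not scalar.

(S2) The closure of the set of matrices whose ordered eigenvalues have multiplicities $m_1,\dots,m_k$, where $1<k<p$.

(S3) The closure of the set of pairs with common eigenvalues of multiplicities $m_1,\dots,m_k$, where $k>1$.

(S4) The set of pairs with common eigenvectors, that is, of commuting pairs.

EXAMPLE 2.1 ($p=2$). Here $\mathcal M_{D_0}$ is a circle with axis $\mathcal I_2$. In the geometry of $\Sigma$ it becomes an ellipse. By the results below, spurious local maxima are absent exactly when this ellipse is round. The MLE is the least squares estimator exactly when, in addition, the axis remains perpendicular to its plane.

## 3. General closed parameter sets.

3.1. *Differentiability of the MLE.* Define the finite convex function

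$$(2)\qquad f_\Sigma(y)=\sup_{m\in\mathcal M}\left\{\langle y,m\rangle_\Sigma-\tfrac12\|m\|_\Sigma^2\right\}=\tfrac12\|y\|_\Sigma^2-\tfrac12\min_{m\in\mathcal M}\|y-m\|_\Sigma^2 .$$

If $m\in P_\Sigma(y)$, then $\Sigma^{-1}m$ is a subgradient of $f_\Sigma$ at $y$.

We use Alexandrov's theorem in the following form (Villani [18], Theorem 14.25). At almost every $y$, a finite convex function $f$ is differentiable, and its subgradients at $y+h$ equal $\nabla f(y)+Hh+o(\|h\|)$ for a symmetric positive semidefinite $H$. Applying this to (2) gives a known fact [1, 7].

LEMMA 3.1. *For almost every $y$, the set $P_\Sigma(y)$ consists of the single point $x=\Sigma\nabla f_\Sigma(y)$, and there is an operator $J_\Sigma(y)$ such that*

$$(3)\qquad \sup_{m\in P_\Sigma(y+h)}\|m-x-J_\Sigma(y)h\|=o(\|h\|).$$

*The operator $\Sigma^{-1}J_\Sigma(y)$ is symmetric and positive semidefinite.*

3.2. *Equivalent covariances.* The operator $R=\Sigma\Sigma_0^{-1}$ is self-adjoint and positive definite for $\langle\cdot,\cdot\rangle_{\Sigma_0}$. Let $r_1,\dots,r_s$ be its distinct eigenvalues and $\pi_1,\dots,\pi_s$ its eigenprojections.

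THEOREM 3.1. *For every nonempty closed set $\mathcal M$, the following are equivalent.*

(a) *$\Sigma$ and $\Sigma_0$ are equivalent on $\mathcal M$.*

(b) *$\mathcal M=\pi_1\mathcal M\oplus\cdots\oplus\pi_s\mathcal M$.*

(c) *$P_\Sigma(y)=P_{\Sigma_0}(y)$ for every $y$.*

PROOF. Taking $\langle\cdot,\cdot\rangle_{\Sigma_0}$ as the inner product, we may assume that $\Sigma_0={\rm Id}$ and $\Sigma=R$. Under (b), both $\sum_j\|\pi_j(y-m)\|^2$ and $\sum_jr_j^{-1}\|\pi_j(y-m)\|^2$ are minimized term by term. This gives (c), which implies (a).

Assume (a), and put $f=f_{\rm Id}$ and $g=f_R$. By Lemma 3.1, $\nabla f=R\nabla g$ almost everywhere. Both functions are locally Lipschitz, so the identity holds in the sense of distributions. For $u\in\pi_i\mathcal V$ and $v\in\pi_j\mathcal V$, differentiating in the two possible orders gives

$$r_i\,\partial_u\partial_vg=\partial_u\partial_vf=r_j\,\partial_u\partial_vg .$$

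Hence $\partial_u\partial_vf=0$ when $i\ne j$. It follows that

$$f(y)-f(0)=\sum_j[f(\pi_jy)-f(0)],$$

first for the mollifications of $f$ and then for $f$ itself. By (2), the squared distance from $y$ to $\mathcal M$ has the form $\sum_jh_j(\pi_jy)$. Since $\mathcal M$ is closed, it is the set of minimizers of this sum. That set is the product of the sets of minimizers of the $h_j$, which proves (b). $\square$

For a linear subspace, (b) is Kruskal's condition. In general, say that a projection $\pi$, not necessarily orthogonal, *splits* $\mathcal M$ if

$$\pi x+(1-\pi)y\in\mathcal M\qquad\text{for all }x,y\in\mathcal M .$$

This property is unaffected by translating $\mathcal M$. Replacing one component at a time shows that (b) holds if and only if every $\pi_j$ splits $\mathcal M$.

The theorems in [17] are phrased in terms of critical points. That formulation leads to the same condition.

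PROPOSITION 3.1. *If $\mathcal M$ is a closed connected embedded $C^1$ submanifold, then* (a)–(c) *are also equivalent to the following.*

(d) *For every $y$, each critical point of $\|y-\cdot\|^2_\Sigma$ on $\mathcal M$ is a critical point of $\|y-\cdot\|^2_{\Sigma_0}$.*

PROOF. Again take $\Sigma_0={\rm Id}$, and let $T$ be the tangent space at $m$. The two criticality conditions are $y-m\in RT^\perp$ and $y-m\in T^\perp$. Thus (d) says that each $\pi=\pi_j$ preserves every tangent space. Write $x*y=\pi x+(1-\pi)y$. Under (b), the map $x\mapsto x*m$ sends $\mathcal M$ into itself and fixes $m$, so (d) holds.

Assume (d). Near $m$, the manifold is the graph of a $C^1$ map $h$ from $T$ to $T^\perp$, and the derivative of $h$ commutes with $\pi$. Locally, therefore, $\pi h(t)$ depends only on $\pi t$, and $(1-\pi)h(t)$ only on $(1-\pi)t$. So $x*y\in\mathcal M$ for all $x,y\in\mathcal M$ near $m$.

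Let $\gamma:[0,1]\to\mathcal M$ be any path. The points $\gamma(u)*\gamma(v)$ that lie in $\mathcal M$ form a compact set. Hence there is $\delta>0$ such that $x*y\in\mathcal M$ for any two such points at distance less than $\delta$. Put $z_{ij}=\gamma(i/n)*\gamma(j/n)$. Then $z_{ii}\in\mathcal M$ and $z_{ij}=z_{i,j-1}*z_{i+1,j}$, and for large $n$ the last two points are within $\delta$ of each other. Induction on $j-i$ gives $\gamma(0)*\gamma(1)\in\mathcal M$. $\square$

3.3. *The canonical decomposition.* Let $\mathcal H$ be the span of $\mathcal M-\mathcal M$, and let

$$\mathcal L=\{v:\mathcal M+tv=\mathcal M\text{ for all }t\in\mathbb R\}\subset\mathcal H .$$

THEOREM 3.2. *There is an orthogonal decomposition*

$$\mathcal V=\mathcal H^\perp\oplus\mathcal L\oplus\mathcal V_1\oplus\cdots\oplus\mathcal V_r,\qquad r\ge0,\quad \mathcal V_j\ne0,$$

*unique up to order, with the following property. A covariance is equivalent to ${\rm Id}$ on $\mathcal M$ if and only if it preserves $\mathcal H^\perp$ and $\mathcal L$ and acts as a scalar on each $\mathcal V_j$. Moreover,*

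$$\mathcal M=\{m_0\}\oplus\mathcal L\oplus\mathcal M_1\oplus\cdots\oplus\mathcal M_r,\qquad m_0\in\mathcal H^\perp,\quad\mathcal M_j\subset\mathcal V_j .$$

After a change of inner product, this describes the equivalence class of any covariance. Similar uniqueness theorems are known for lattices (Kneser [8]) and geodesic spaces (Foertsch and Lytchak [5]).

For the proof, fix $m\in\mathcal M$ and call the image $\mathcal C$ of $\mathcal M-m$ in $\mathcal H/\mathcal L$ the *core*. It is closed, it spans $\mathcal H/\mathcal L$, and it is not invariant under translation along any line. A projection $\pi$ that splits $\mathcal M$ preserves $\mathcal H$, because $y+\pi(x-y)\in\mathcal M$ for $x,y\in\mathcal M$. Taking $x=y+tv$ shows that it preserves $\mathcal L$. Therefore $\pi$ splits $\mathcal M$ if and only if it preserves $\mathcal H$ and $\mathcal L$ and induces a projection that splits $\mathcal C$. We identify $\mathcal H/\mathcal L$ with $\mathcal H\cap\mathcal L^\perp$.

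LEMMA 3.2. (i) *Any two orthogonal projections that split $\mathcal C$ commute.*

(ii) *Every continuous path of projections that split $\mathcal C$ is constant.*

PROOF. The group $\Gamma=\{v:\mathcal C+v=\mathcal C\}$ is closed and contains no line, so it is discrete. Every splitting projection maps $\Gamma$ into itself. We claim that if $\pi$ and $\rho$ split $\mathcal C$, then

$$(4)\qquad \pi\rho(1-\pi)(x-y)\in\Gamma\qquad\text{for all }x,y\in\mathcal C .$$

Given $c\in\mathcal C$, the points $x_1=\pi c+(1-\pi)x$, $y_1=\pi c+(1-\pi)y$ and $w=\rho x_1+(1-\rho)y_1$ lie in $\mathcal C$. So does

$$\pi w+(1-\pi)c=c+\pi\rho(1-\pi)(x-y).$$

Exchanging $x$ and $y$ gives the opposite translation, and (4) follows.

(i) Put $K=\pi\rho(1-\pi)$, $T=\pi\rho\pi$ and $v=K(x-y)$. Since $T$ is a positive semidefinite contraction, $T^nv$ converges. This sequence lies in $\Gamma$, so it is eventually constant. As $T$ is self-adjoint, $(T-T^2)v=0$. Now $T-T^2=KK^*$, and the differences $x-y$ span the space. Thus $KK^*K=0$, so $K=0$. Consequently $\pi\rho=\pi\rho\pi$ is self-adjoint and equals $\rho\pi$.

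(ii) Let the path be $\rho_t$, with $\rho_0=\pi$. By (4) and discreteness, $\pi\rho_t(1-\pi)=0$. Likewise $(1-\pi)\rho_t\pi=0$, so $\rho_t$ commutes with $\pi$. The projections $\pi(1-\rho_t)$ and $(1-\pi)\rho_t$ have constant rank and vanish at $t=0$. Hence $\rho_t=\pi$. $\square$

PROOF OF THEOREM 3.2. The orthogonal projections that split $\mathcal C$ commute and are closed under complements. They are closed under products because

$$\pi\rho x+(1-\pi\rho)y=\pi[\rho x+(1-\rho)y]+(1-\pi)y .$$

So they form a finite Boolean algebra. Let $\mathcal V_1,\dots,\mathcal V_r$ be the ranges of its atoms. The core is a product along these spaces, which gives the formula for $\mathcal M$. By Theorem 3.1, $\Sigma$ is equivalent to ${\rm Id}$ exactly when its eigenprojections preserve $\mathcal H$ and $\mathcal L$ and induce sums of atoms. This is the stated condition, and it determines the $\mathcal V_j$. $\square$

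EXAMPLE 3.1 (Ordered eigenvalues with known eigenvectors). Let $\mathcal M$ be the cone of diagonal matrices with nonincreasing entries. Then $\mathcal H$ is the space of diagonal matrices and $\mathcal L=\mathcal I_p$. The edges of the core are generated by the matrices $\operatorname{diag}(1,\dots,1,0,\dots,0)^0$, which have positive inner products with one another. Each edge of a product cone lies in one factor, so $r=1$. Thus least squares is the MLE if and only if the diagonal of $Z$ is exchangeable and independent of the off-diagonal entries. The covariance of the off-diagonal entries is arbitrary.

## 4. Invariant sets in the $N$-sample problem.

4.1. *Agreement with probability one.* Two properties of the set determine the answer.

DEFINITION 4.1. A set $\mathcal M\subset\mathcal S_p^N$ is:

(a) *Separable*, if $\mathcal M=\mathcal A\oplus\mathcal T$ with $\mathcal A\subset(\mathcal S_p^0)^N$ and $\mathcal T\subset\mathcal I_p^N$.

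(b) *Flat*, if it is the sum of a linear subspace and a subset of $\mathcal I_p^N$.

THEOREM 4.1. *Let $\mathcal M\subset\mathcal S_p^N$ be closed, invariant and not flat.*

(i) *If $\mathcal M$ is separable, the MLE equals the least squares estimator almost surely if and only if $\Sigma$ is orthogonally invariant.*

(ii) *If $\mathcal M$ is not separable, this happens if and only if $\Sigma$ is spherical.*

PROOF. By uniqueness in Theorem 3.2, $\mathcal{SO}_p$ permutes the spaces $\mathcal V_j$. Being connected, it preserves each of them. It also fixes $m_0$, so $m_0\in\mathcal I_p^N$. Since $\mathcal M$ is not flat, some $\mathcal V_j$ is not contained in $\mathcal I_p^N$. The image of this $\mathcal V_j$ under some coordinate projection is then an invariant subspace containing $\mathcal S_p^0$.

If the estimators agree, $\Sigma$ is scalar on $\mathcal V_j$ and hence on $\mathcal S_p^0$. So it is orthogonally invariant. Conversely, let $\Sigma$ be orthogonally invariant. If $\tau=0$, the estimators agree. If $\tau\ne0$, the eigenspaces of $\Sigma$ are $(\mathcal S_p^0)^N$ and $\mathcal I_p^N$, and by Theorem 3.1 the estimators agree exactly when $\mathcal M$ is separable. $\square$

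All the orthogonal and parallel sets of [17] are separable, and (S1)–(S4) fall under (i). The positive semidefinite cone falls under (ii), so truncating negative eigenvalues gives the MLE only when $\Sigma$ is spherical. Flat sets must be excluded. For $N=1$, the flat invariant sets are $\mathcal T$ and $\mathcal S_p^0\oplus\mathcal T$ with $\mathcal T\subset\mathcal I_p$, and any $\Sigma$ having $I_p$ as an eigenvector is equivalent to ${\rm Id}$ on them.

With one sample we can also list the equivalence classes that do not contain least squares. Write $W\otimes W$ for the operator $X\mapsto\operatorname{tr}(WX)W$.

PROPOSITION 4.1. *Let $\mathcal M\subset\mathcal S_p$ be closed, invariant and not flat. Two covariances $\Sigma$ and $\Sigma_0$ are equivalent on $\mathcal M$ if and only if $\Sigma=s\Sigma_0+t\,W\otimes W$ for some real $s,t$, where:*

(i) *$W=\Sigma_0I_p$ if the trace is constant on $\mathcal M$;*

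(ii) *$W=I_p$ if $\mathcal M\oplus\mathcal I_p=\mathcal M$;*

(iii) *in the remaining cases, $W=I_p$ if $\mathcal M$ is separable and $I_p$ is an eigenvector of $\Sigma_0$, and $W=0$ otherwise.*

PROOF. The spaces $\mathcal H$ and $\mathcal L$ are invariant. As $\mathcal M$ is not flat, $\mathcal H\supset\mathcal S_p^0$ and $\mathcal L\subset\mathcal I_p$. The three cases correspond to $(\mathcal H,\mathcal L)=(\mathcal S_p^0,0)$, $(\mathcal S_p,\mathcal I_p)$ and $(\mathcal S_p,0)$. Rotations carry the core to translates of itself, so they conjugate splitting projections to splitting projections. By Lemma 3.2(ii), every projection that splits the core commutes with $\mathcal{SO}_p$.

In the first two cases $\mathcal H/\mathcal L$ is irreducible. Equivalence therefore means that $R=\Sigma\Sigma_0^{-1}$ preserves $\mathcal H$ and $\mathcal L$ and induces a scalar $s$ on $\mathcal H/\mathcal L$. In case (i), this says that the symmetric operator $\Sigma-s\Sigma_0$ vanishes on $\Sigma_0^{-1}\mathcal S_p^0=(\Sigma_0I_p)^\perp$. In case (ii), it says that its range lies in $\mathcal I_p$.

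In case (iii), equivalence means that either $R$ is scalar, or $\mathcal M$ is separable and the eigenspaces of $R$ are $\mathcal I_p$ and $\mathcal S_p^0$. The last condition says that $\Sigma=s\Sigma_0+t\,I_p\otimes I_p$ with $t\neq0$ and $(\Sigma_0^{-1}I_p)^\perp=\mathcal S_p^0$. $\square$

4.2. *Agreement with positive probability.* Theorem 4.1 leaves open the possibility that least squares is the MLE for most data sets. The next result excludes this, with no regularity assumption on $\mathcal M$.

THEOREM 4.2. *Let $\mathcal M\subset\mathcal S_p^N$ be closed and invariant, and suppose that $\Sigma$ is not orthogonally invariant. For almost every $y$ at which the MLE equals the least squares estimate $x$, the residual $b=y-x$ satisfies*

$$(5)\qquad \sum_{a=1}^N n_a\,x_a^0\otimes b_a^0=0\qquad\text{in }\mathcal S_p^0\otimes\mathcal S_p^0 .$$

*In particular, when $N=1$, either the estimate or the residual is a scalar matrix.*

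Relation (5) is the orthogonality of fitted values and residuals in a linear model across the $N$ samples. It holds, for example, under the hypothesis $M_1=M_2$, where the estimators do agree for every $\Sigma$.

PROOF OF THEOREM 4.2. Regard $G=\mathcal{SO}_p$ as a group of isometries of $\mathcal V$. Its Lie algebra $\mathfrak g$ acts by the skew operators $(x_a)\mapsto(\Omega x_a-x_a\Omega)$, with $\Omega$ antisymmetric. Let $\mathfrak B$ be the unital algebra generated by the operators $g\Sigma g^{-1}$, $g\in G$. It is closed under adjoints and under conjugation by $G$, hence under commutators with $\mathfrak g$.

We use a consequence of the Lebesgue density theorem. If a function has a first-order expansion almost everywhere and vanishes almost everywhere on a measurable set, then its linear term vanishes almost everywhere on that set.

(i) *The derivative commutes with $\mathfrak B$.* Write $J=J_{\rm Id}(y)$. The set where the conclusions of Lemma 3.1 hold for least squares is invariant, and $J_{\rm Id}(gy)=gJg^{-1}$. We have $x\in P(y-tb)$ for $0\le t\le1$, and $gx\in P(gy)$. So (3) gives

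$$(6)\qquad Jb=0,\qquad J\omega y=\omega x\quad(\omega\in\mathfrak g).$$

Almost everywhere on the set where the estimators agree, $J=J_\Sigma(y)$. Both $J$ and $\Sigma^{-1}J$ are then symmetric, so $J$ commutes with $\Sigma$.

Let $E_1$ be the set where $J$ commutes with $\Sigma$, and let $E$ be the invariant set where it commutes with all of $\mathfrak B$. For $y\notin E$, the analytic function $g\mapsto[J,g^{-1}\Sigma g]$ on the connected group $G$ is not identically zero. Hence $\{g:gy\in E_1\}$ has Haar measure zero. By Fubini's theorem, $E_1\setminus E$ is a null set. It suffices to prove (5) almost everywhere on $E$.

(ii) *A vector annihilated by all skew elements of $\mathfrak B$ lies in $\mathcal I_p^N$.* Since $\mathfrak B$ acts coordinatewise, we may take $N=1$. The common kernel is an invariant subspace. Suppose that it contains $\mathcal S_p^0$. Then every skew element has rank at most one and is therefore zero. In particular, all conjugates of $\Sigma$ commute. They are simultaneously diagonalizable with the same spectrum, so there are finitely many of them. By connectedness there is only one, and $\Sigma$ is orthogonally invariant, a contradiction.

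(iii) *An induction.* Call a product of $l$ elements of $\mathfrak g$ a word of length $l$. We show that, almost everywhere on $E$,

$$(7)\qquad JSb=0\quad\text{and}\quad\langle x,S\beta b\rangle=0$$

for every nonempty word $S$ and every $\beta\in\mathfrak B$. By linearity, only finitely many identities are involved at each length. The first identity holds for the empty word by (6).

Assume the first identity for all lengths up to $l$, and let $S=\omega T$ with $T$ of length $l$. Moving $\beta$ to the left expresses both $T\beta$ and $S\beta-\beta S$ as sums of terms $\beta_1T_1$, with $\beta_1\in\mathfrak B$ and $T_1$ of length at most $l$. As $J$ commutes with $\mathfrak B$,

$$(8)\qquad JT\beta b=0,\qquad JS\beta b=\beta JSb .$$

By (6) and (8),

$$\langle x,S\beta b\rangle=-\langle J\omega y,T\beta b\rangle=0 .$$

This is the second identity in (7). Differentiate it with respect to $y$, using $dx=J\,dy$ and $db=(1-J)\,dy$. We obtain

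$$JS\beta b=-(1-J)\beta^*S^*x=-\beta^*(1-J)S^*x=\beta^*JSb,$$

where the last equality uses the case $\beta=1$. Comparison with (8) gives $(\beta-\beta^*)JSb=0$. By (ii), $JSb\in\mathcal I_p^N$. The coordinates of $Sb$ are traceless, so $\langle JSb,Sb\rangle=0$. Since $J$ is positive semidefinite, $JSb=0$. This completes the induction.

(iv) *Conclusion.* By (7), it remains to show that the span of the operators $S\beta$ contains every operator on $\mathcal S_p^0$, extended by zero on $\mathcal I_p$. Let $\mathfrak U$ be the span of the nonempty words. For $p\ge3$, this algebra is irreducible on the complexification of $\mathcal S_p^0$, and Burnside's theorem gives the claim.

For $p=2$, the algebra $\mathfrak U\cong\mathbb C$ is spanned by the orthogonal projection $\pi$ onto the plane $\mathcal S_2^0$ and the quarter turn of that plane. The operator

$$\pi\Sigma^2\pi-(\pi\Sigma\pi)^2=\pi\Sigma(1-\pi)\Sigma\pi$$

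has rank at most one. If $\pi\Sigma\pi$ and $\pi\Sigma^2\pi$ were both multiples of $\pi$, it would vanish, and $\Sigma$ would be orthogonally invariant. So one of these two symmetric operators, say $C$, is not in $\mathfrak U$. Moving words to the left shows that the span in question contains $\mathfrak U+\mathfrak UC$. This space has real dimension four, as required. $\square$

COROLLARY 4.1. *On each of the curved sets* (S1)–(S4), *the probability that the MLE equals the least squares estimator is one if $\Sigma$ is orthogonally invariant, and zero otherwise.*

PROOF. The first assertion follows from Theorem 4.1. For the second, we may let $y$ be standard Gaussian. Write $y_a=V_a\Lambda_aV_a'$ with eigenvalues in decreasing order. In cases (S1)–(S3) the least squares estimate is $x_a=V_a\hat DV_a'$. Here $\hat D$ is $D_0$ in case (S1), and otherwise it is obtained by averaging $\sum n_a\Lambda_a/\sum n_a$ over blocks of sizes $m_1,\dots,m_k$ ([17], Theorems 4.1, 4.2 and 5.1). Almost surely $\hat D$ is not scalar.

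In cases (S1) and (S2), relation (5) forces $y$ into the null set $\mathcal M\oplus\mathcal I_p$. In case (S3), $V_1$ and $V_2$ may be taken independent and Haar distributed given the eigenvalues, so $x_1^0$ and $x_2^0$ are almost surely linearly independent. Then (5) makes both residuals scalar. Hence $\Lambda_1-\Lambda_2$ is scalar, which is a null event.

The set (S4) is preserved by invertible linear combinations of the two coordinates, so we may take $n_1=n_2=1$. Let $p\ge3$. If $x_1^0,x_2^0$ are linearly independent, (5) implies that $y_1$ and $y_2$ commute, a null event. Otherwise, a rotation of the two coordinates makes $x_2$ scalar. Optimality then gives $x_1=y_1$, and makes $y_2-x_2$ orthogonal to every symmetric matrix commuting with $y_1$. So $y_2$ has constant diagonal in an eigenbasis of $y_1$. Including the rotation angle, such pairs depend on $p^2+2<p^2+p$ parameters and form a null set.

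For $p=2$, the set (S4) is the hypersurface on which $(y_1^0,y_2^0)$, viewed as a $2\times2$ matrix, is singular. Almost surely $x$ is a smooth point and $b=(c_1v,c_2v)\ne0$, where the singular direction $v\in\mathcal S_2^0$ is uniformly distributed. Agreement makes both $b$ and $\Sigma^{-1}b$ normal to the hypersurface, so $v$ is an eigenvector of $\Sigma$. Since $\Sigma$ is not scalar on $\mathcal S_2^0$, at most two directions in that plane are eigendirections. $\square$

## 5. Local maxima when the eigenvalues are known.

5.1. *The classification.* When the MLE is not the least squares estimator, one might still hope to find it by local ascent. Let $N=1$ and $D_0=\operatorname{diag}(d_1,\dots,d_p)$, where $d_1\ge\cdots\ge d_p$ take $k\ge2$ distinct values.

THEOREM 5.1. *The following are equivalent.*

(a) *With probability one, every local maximum of the likelihood on $\mathcal M_{D_0}$ is global.*

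(b) *There are $K\in\mathcal S_p$ and $c\in\mathbb R$ with $\operatorname{tr}(X\,\Sigma^{-1}X)=2\operatorname{tr}(KX)+c$ for all $X\in\mathcal M_{D_0}$.*

(c) *The quadratic form $F(X)=\operatorname{tr}(X\,\Sigma^{-1}X)$ has the following form. If $D_0$ has an eigenvalue of multiplicity $p-1$, then for some $A\in\mathcal S_p$,*

$$(9)\qquad F(uu')=(u'u)(u'Au),\qquad u\in\mathbb R^p .$$

*Otherwise, for some $A,C\in\mathcal S_p$, with $A$ scalar if $k\ge3$,*

$$(10)\qquad F(X)=\operatorname{tr}(AX^2)+\operatorname{tr}(CX)\operatorname{tr}(X),\qquad X\in\mathcal S_p .$$

*Under these conditions the MLE is $VD_0V'$, where $\bar Y$ is the sample mean and the columns of $V$ are eigenvectors of $\Sigma^{-1}\bar Y-K$ in decreasing order of eigenvalue.*

For $k\ge3$, condition (c) says that the conditional covariance of $Z$ given its trace is spherical on $\mathcal S_p^0$. The absence of spurious maxima alone therefore forces orthogonal invariance, up to a regression on the trace. For $k=2$ there are further covariances with a closed-form MLE, such as $F(X)=\operatorname{tr}(AX^2)$ with any positive definite $A$.

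5.2. *Two lemmas.* Let $\mathcal F$ be the convex cone of functions $tF+\ell$ on $\mathcal M_{D_0}$, where $t\ge0$ and $\ell$ is affine. A *top-set* is a set obtained from $\mathcal M_{D_0}$ by passing, zero or more times, to the set of minimizers of a member of $\mathcal F$.

LEMMA 5.1. *Assume* (a). *For every top-set $\mathcal N$, every $G\in\mathcal F$ and every $c$, the set $\mathcal N\cap\{G\le c\}$ is connected or empty. In particular, top-sets are connected.*

PROOF. By (a) and Lemma 3.1, $\|y-\cdot\|_\Sigma^2$ has exactly one local minimizer for almost every $y$. Its sublevel sets are connected, since each part of a separation would contain a local minimizer. Positive multiples of these functions, plus constants, are uniformly dense in $\mathcal F$.

Let $G_n$ be such functions with $\varepsilon_n=\sup|G_n-G|\to0$. The connected sets $\{G_n\le c+\varepsilon_n\}$ contain the compact set $\{G\le c\}$ and eventually lie in any neighborhood of it. This proves the claim for $\mathcal N=\mathcal M_{D_0}$.

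Suppose the claim holds for $\mathcal N$, and let $G_0\in\mathcal F$ have minimum zero on $\mathcal N$. As $t\to\infty$, the compact connected sets $\mathcal N\cap\{G+tG_0\le c\}$ decrease to $\mathcal N\cap\{G_0=0\}\cap\{G\le c\}$. This set is therefore connected or empty. $\square$

Let $Q$ be the symmetric bilinear form of $F$, extended bilinearly to complex matrices. The next lemma is a version of Kulkarni's criterion for conformal flatness [11].

LEMMA 5.2. *Let $p\ge3$. Suppose that* (9) *holds and that*

$$(11)\qquad Q(X,W)=0\quad\text{for all traceless }X,W\text{ supported on two orthogonal planes.}$$

*Then* (10) *holds for some $A,C\in\mathcal S_p$.*

PROOF. Every form of type (10) satisfies (11), so we may subtract such forms from $F$. By (9), subtracting $\operatorname{tr}(AX^2)$ makes $F(uu')=0$ for all $u$. The form $\operatorname{tr}(SX)\operatorname{tr}(X)-\operatorname{tr}(SX^2)$ also vanishes at every $uu'$. Its bilinear form at $(I_p,X)$ is

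$$\tfrac12\operatorname{tr}\{[(p-2)S+\operatorname{tr}(S)I_p]X\}.$$

Since $p\ge3$, a second subtraction gives $Q(I_p,\cdot)=0$. We show that now $F=0$.

In any orthonormal basis, put $q_{ij}=Q(e_ie_i',e_je_j')$. This symmetric array has zero diagonal and zero row sums. For $l\ne m$, (11) shows that $q_{il}-q_{im}$ has the same value for all $i\notin\{l,m\}$. Its sum over these $i$ is $-q_{ml}+q_{lm}=0$. Thus the off-diagonal entries in each row are equal, and hence zero. So $F$ vanishes on the diagonal matrices in every orthonormal basis. $\square$

5.3. *Proof of Theorem 5.1.* First consider a local maximizer $X$ of a linear function $\operatorname{tr}(BX)$ on $\mathcal M_{D_0}$ (compare Brockett [3]). The first-order condition is $BX=XB$. In a common eigenbasis, with eigenvalues $b_i$ and $x_i$, rotating $X$ by $\theta$ in the plane $(i,j)$ changes the function by $-(b_i-b_j)(x_i-x_j)\sin^2\theta$. The eigenvalues must therefore be similarly ordered, and all local maxima have the same value. Taking $B=\Sigma^{-1}\bar Y-K$ shows that (b) implies (a) and gives the MLE.

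Next, (c) implies (b). In the case (9), the points of $\mathcal M_{D_0}$ are $\alpha I_p+\gamma uu'$ with $\alpha,\gamma$ fixed and $u'u=1$, so $F$ is affine in $uu'$. In the case (10), $\operatorname{tr}X$ and $\operatorname{tr}X^2$ are constant on $\mathcal M_{D_0}$, and if $k=2$ then $X^2$ is affine in $X$.

Now assume (a). We prove (c) in three steps.

(i) *Circles.* Fix any orthonormal basis and any $r$ with $d_r>d_{r+1}$. In this basis let $D=\operatorname{diag}(d_i)$ and $B=\operatorname{diag}(b_i)$, where $b_1>\cdots>b_r=b_{r+1}>\cdots>b_p$. Put $z=e_r+{\rm i}e_{r+1}$, and let $R_\theta$ be the rotation of the plane $(r,r+1)$ with $R_\theta z=e^{{\rm i}\theta}z$. By the first paragraph, $h(X)=\operatorname{tr}[B(D-X)]$ attains its minimum, zero, exactly on the circle

$$X_\theta=R_\theta DR_\theta'=\bar D+\kappa\operatorname{Re}(e^{2{\rm i}\theta}zz'),\qquad\theta\in\mathbb R/\pi\mathbb Z .$$

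Here $\bar D$ is constant and $\kappa=(d_r-d_{r+1})/2$.

The function $F(X_\theta)$ has frequencies $0,\pm2,\pm4$. Adding an affine function removes the frequencies $0,\pm2$. A nonzero remainder would have exactly two minimizers, contrary to Lemma 5.1. So $Q(zz',zz')=0$, and some $G=F+\ell$ vanishes on the circle.

As the basis was arbitrary, the quartic $F(uu')$ vanishes at all complex zeros of the square-free polynomial $u'u$. It is therefore divisible by $u'u$, which proves (9). Differentiating (9) at $z$ also gives

$$(12)\qquad Q(zz',ze_j'+e_jz')=0,\qquad j\notin\{r,r+1\}.$$

If some eigenvalue has multiplicity $p-1$, we are done. Assume from now on that none does, so that $p\ge3$.

(ii) *Neighborhoods of circles.* We prove (11), which is vacuous for $p=3$. Let $p\ge4$. We can choose $r$ with $d_r>d_{r+1}$ so that the other $p-2$ eigenvalues are not all equal. Indeed, the first descent works unless the multiplicities are $(1,1,p-2)$, in which case the second works.

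Let $\mathcal P$ be the set of pairs $i<j$ with $d_i>d_j$, other than $(r,r+1)$. Local coordinates near the circle are given by $X=R_\theta e^\Omega De^{-\Omega}R_\theta'$, where $\Omega$ is antisymmetric with free entries indexed by $\mathcal P$ and the others zero. Put $E_{ij}=e_ie_j'+e_je_i'$, and let $\ell_0$ be the linear part of $\ell$. Then

$$h=\sum_{\mathcal P}w_{ij}\Omega_{ij}^2+O(\|\Omega\|^3),\qquad G=\sum_{\mathcal P}g_{ij}(\theta)\Omega_{ij}+O(\|\Omega\|^2),$$

where $w_{ij}=(b_i-b_j)(d_i-d_j)>0$ and

$$g_{ij}(\theta)=(d_j-d_i)\left[2Q(X_\theta,R_\theta E_{ij}R_\theta')+\ell_0(R_\theta E_{ij}R_\theta')\right].$$

If exactly one of $i,j$ is in $\{r,r+1\}$, then $g_{ij}$ has only the frequencies $\pm1$, because (12) eliminates $\pm3$. If neither is, its frequencies are $0,\pm2$, and the coefficient of $e^{2{\rm i}\theta}$ is $(d_j-d_i)\kappa Q(zz',E_{ij})$. Hence

$$\phi(\theta)=-\sum_{\mathcal P}\frac{g_{ij}(\theta)^2}{4w_{ij}}$$

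has frequencies $0,\pm2,\pm4$, and its coefficient of $e^{4{\rm i}\theta}$ is

$$(13)\qquad -\frac{\kappa^2}{4}\sum_{\substack{i<j\\ i,j\notin\{r,r+1\}}}\frac{d_i-d_j}{b_i-b_j}\,Q(zz',E_{ij})^2 .$$

Suppose that (13) is not zero. Choose an affine $\ell_1$ such that $\psi(\theta)=\phi(\theta)+\ell_1(X_\theta)$ has only the frequencies $\pm4$. Then $\{\psi\le0\}$ consists of two disjoint arcs.

Consider $G_t=t^2h+tG+\ell_1\in\mathcal F$ as $t\to\infty$. On $\{G_t\le0\}$ we have $h=O(1/t)$, so this set approaches the circle. The expansions above then show that $W=t\Omega$ stays bounded on it. Uniformly for bounded $W$,

$$G_t=\psi(\theta)+\sum_{\mathcal P}w_{ij}\left(W_{ij}+\frac{g_{ij}(\theta)}{2w_{ij}}\right)^2+O(1/t).$$

For large $t$, the set $\{G_t\le0\}$ thus lies in disjoint neighborhoods of the two arcs. It meets both, as is seen by making the squares vanish at the two minimizers of $\psi$. This contradicts Lemma 5.1.

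So (13) vanishes for all admissible $b_i$. The rational functions $1/(b_i-b_j)$ are linearly independent. Hence $Q(zz',E_{ij})=0$ for every pair outside $\{r,r+1\}$ with $d_i\ne d_j$. There is such a pair and the basis was arbitrary, so (11) follows. Lemma 5.2 now gives (10).

(iii) *Three distinct eigenvalues.* Let $k\ge3$ and suppose that $A$ in (10) is not scalar. Choose indices with $d_r>d_{r+1}=\cdots=d_{s-1}>d_s$ and $\nu=s-r+1\ge3$. Choose a basis in which the principal block of $A$ on $r,\dots,s$ is not scalar. Take $B$ diagonal and nonincreasing, with ties exactly on this block. The maximizers of $\operatorname{tr}(BX)$ form a top-set on which only this block of $X$ varies. After subtracting $d_{r+1}I_\nu$, we may identify it with

$$\mathcal N=\{\delta_1uu'-\delta_2vv':u,v\in\mathbb R^\nu\text{ orthonormal}\},\qquad\delta_1,\delta_2>0 .$$

The restrictions of $\mathcal F$ are the functions $t\operatorname{tr}(AX^2)+\ell(X)$, where $A$ now denotes the block. Since $\operatorname{tr}X^2$ is constant, we may assume that $A$ is diagonal, positive semidefinite, singular and nonzero. We exhibit a top-set with exactly two points, contradicting Lemma 5.1.

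Suppose first that the kernel of $A$ is one-dimensional, say spanned by $e_1$. If

$$S/\delta_1+T/\delta_2=(\delta_1+\delta_2)A,$$

then $u'Su+v'Tv=\operatorname{tr}(AX^2)+\operatorname{tr}[(S/\delta_1-\delta_1A)X]$ is one of our functions. For small $\varepsilon>0$ we can choose such $S$ and $T$ diagonal, with $S_{11}=T_{11}=0$, $S_{22}=T_{33}=\varepsilon$, and all other diagonal entries larger than $\varepsilon$. Then

$$u'Su+v'Tv\ge\varepsilon(2-u_1^2-v_1^2)\ge\varepsilon .$$

Equality holds exactly when $u\in\operatorname{span}(e_1,e_2)$, $v\in\operatorname{span}(e_1,e_3)$ and $u_1^2+v_1^2=1$. Orthogonality then gives $u_1v_1=0$. Up to signs, $(u,v)$ is $(e_1,e_3)$ or $(e_2,e_1)$, so there are exactly two minimizers in $\mathcal N$.

Suppose instead that the kernel contains orthonormal vectors $f,w$. Let $e$ be a unit eigenvector with positive eigenvalue. Choose $\alpha,\gamma>0$ with $2\alpha^2-2\gamma^2=\delta_1-\delta_2$ and $3\alpha^2\gamma^2=\delta_1\delta_2$. Put $\eta=\alpha(e+f)$ and

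$$X_\pm=\eta\eta'-\gamma^2(f\pm w)(f\pm w)' .$$

The nonzero eigenvalues of $X_\pm$ have sum $\delta_1-\delta_2$ and product $-\delta_1\delta_2$, so $X_\pm\in\mathcal N$. Both belong to the top-set $\mathcal N_1$ on which the nonnegative function $\operatorname{tr}[A(X-X_+)^2]$ vanishes.

Every $X\in\mathcal N_1$ satisfies $Xe=X_+e=\alpha\eta$. Hence $X-\eta\eta'$ annihilates both $e$ and the kernel of $X$, and has rank at most one. Its trace is $-2\gamma^2$, so $X=\eta\eta'-\xi\xi'$ with $\xi'e=0$ and $\xi'\xi=2\gamma^2$. Comparing $\operatorname{tr}X^2$ with $\operatorname{tr}X_+^2$ gives $(\xi'f)^2=\gamma^2$. Therefore

$$w'Xw=-(\xi'w)^2\ge-\gamma^2\qquad\text{on }\mathcal N_1,$$

with equality exactly at $X_+$ and $X_-$. This is again a top-set with two points. So $A$ is scalar, and (c) holds. $\square$

**6. Summary and discussion.** Whether a constrained Gaussian MLE depends on the covariance is decided by the product structure of the parameter set. Theorems 3.1 and 3.2 settle this for all closed sets. Since they allow any covariance on $\mathcal V$, they also cover dependent samples and unequal covariances.

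For hypotheses about eigenvalues and eigenvectors, the covariance assumption of [17] cannot be weakened for any one of the curved sets. If it fails, the least squares formulas almost surely do not maximize the likelihood. When the eigenvalues are known, Theorem 5.1 gives a modified formula for exactly those covariances under which the likelihood has no spurious local maxima. That classification is proved here only for $\mathcal M_{D_0}$. The corresponding question for (S2)–(S4) is left open.
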